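# The maximum diversity theorem without symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leinster proved that for a symmetric similarity matrix, the maximum diversity of order $q$ is independent of $q$, and one distribution attains it for every $q$. Both statements fail without symmetry. We prove versions of both for nonsymmetric matrices, with best possible constants that depend on the degree of asymmetry but not on the size of the matrix. In the symmetric case the constants equal 1. The results extend to bounded measurable kernels on arbitrary measurable spaces, and so also contain the theorem of Leinster and Roff for compact spaces.

## 1. Background and results

A *similarity matrix* is a square matrix $Z$ with nonnegative entries and positive diagonal. Symmetry is not assumed. For a probability distribution $p$, regard $Zp$ as the random variable taking the value $(Zp)_i$ with probability $p_i$. Write $\|Y\|_t=(\mathbb E Y^t)^{1/t}$, with the usual limits at $t=0,\infty$. The diversity of order $q\in[0,\infty]$ and its supremum are
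$$D_q(p)=\frac1{\|Zp\|_{q-1}},\qquad M_q=M_q(Z)=\sup_pD_q(p).$$
Both are nonincreasing in $q$. A *$q$-maximizer* is a distribution attaining $M_q$.

### Previous results

For symmetric $Z$, Leinster [6] proved that $M_q$ is independent of $q$ and that one distribution is a $q$-maximizer for all $q$. The common value is the largest magnitude of a principal submatrix admitting a nonnegative weighting. Leinster and Meckes [8] simplified the proof and removed the normalization of the entries.

The most general version I know is due to Leinster and Roff [9, Theorem 7.1 and Corollary 7.3]. It covers continuous symmetric kernels on compact Hausdorff spaces.

For symmetric kernels on compact sets, the equality $M_2=M_\infty$ is also classical in potential theory; see [11, §4]. Miller [10] studies order-one entropy and its finite approximation for symmetric measurable kernels. For digraphs, $D_0$ is bounded by the size of the largest acyclic induced subgraph [1, 3].

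The maximum diversity theorem fails for nonsymmetric matrices, already in size $2\times2$ [7, Example 6.3.17]. Such matrices have practical uses, and Leinster calls the failure "an important restriction".

### New results

For $a\in[0,1]$, call $Z$ **$a$-symmetric** if
$$Z_{ij}\ge aZ_{ji}\quad\text{for all }i,j.$$
Thus 1-symmetric means symmetric, and every similarity matrix is 0-symmetric. For $a>0$ this is the quasi-symmetry condition of potential theory [11]. Applying the symmetric theorem to the matrix $(\max(Z_{ij},Z_{ji}))$ gives $M_0\le M_\infty/a$, and nothing when $a=0$.

Let $U$ be uniform on $[a,1]$, with $U=1$ if $a=1$. Our constants are the Stolarsky means [12]
$$S_q=S_q(a)=\|U\|_{q-1}=\left(\frac{1-a^q}{q(1-a)}\right)^{1/(q-1)}.$$
They are continuous and nondecreasing in $q$, and
$$S_0=\frac{1-a}{\log(1/a)},\qquad S_2=\frac{1+a}2,\qquad S_\infty=1,\qquad S_q(1)=1.$$
Put $T_q=S_q(0)=q^{1/(1-q)}$, so that $T_0=0$ and $T_1=1/e$.

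**Theorem A (the maximum value).**

1. If $Z$ is $a$-symmetric and $0\le q\le2\le r\le\infty$, then
$$S_qM_q\le S_2M_2\le S_rM_r\le M_\infty. \tag{1}$$
Moreover, every 2-maximizer $p$ satisfies $S_rD_r(p)\ge S_2M_2$.
2. For any $Z$ and $0<q<r\le\infty$, every $q$-maximizer $p$ satisfies $T_rD_r(p)\ge T_qM_q$. Hence $T_qM_q$ is nondecreasing on $[0,\infty]$.
3. These constants are best possible. For each $a$ there are $a$-symmetric matrices $Z^{(n)}$, with entries in $[0,1]$ and unit diagonal, such that $M_q(Z^{(n)})\to1/S_q(a)$ for every $q$.

In particular, for every order $q$ and every $a$, we have the sharp bounds
$$M_\infty\le M_q\le M_\infty/S_q(a).$$
At $q=0$ this replaces the factor $1/a$ by $\log(1/a)/(1-a)$.

The central term $M_2$ in (1) depends only on $(Z+Z^{\mathsf T})/2$. It is therefore given by Leinster's magnitude formula for that matrix.

For $a=1$, Theorem A says that all the $M_q$ agree and that every 2-maximizer maximizes all orders. A distribution $p$ maximizing all orders then has $Zp$ constant on its support, so it is a normalized nonnegative weighting on a principal submatrix. Any such normalized weighting has diversity equal to the magnitude of that submatrix. This recovers the main theorem of [6], which our proofs do not use.

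Next we ask how well one distribution can serve all orders at once. Define
$$L_q(p)=\sup_{q\le r\le\infty}\frac{M_r}{D_r(p)},\qquad R_q(a)=\sup_Z\inf_pL_q(p),$$
where $Z$ ranges over $a$-symmetric matrices of all sizes. Leinster's theorem gives $R_0(1)=1$.

**Theorem B (one distribution for all orders).** Let $0\le q\le2$ and $(q,a)\ne(0,0)$. Then
$$R_q(a)\ge S_q(a)^{-1/2},$$
with equality if $q\ge1/2$, or $a\ge1/41$, or $a=0$. Furthermore, as $a\to0$,
$$R_0(a)=\sqrt{\log(1/a)}+O(\log\log(1/a)).$$

For example, take $a=0$ and $q=1$. For **every** similarity matrix, the maxima of all orders $\ge1$ agree within a factor $e$, and a single distribution attains all of them within a factor $\sqrt e$. Neither constant can be improved.

Finally, let $X$ be a nonempty measurable space. Let $K:X\times X\to[0,\infty)$ be bounded, product-measurable and positive on the diagonal. For a probability measure $\mu$, put
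$$K\mu(x)=\int K(x,y)\,d\mu(y),\qquad D_q(\mu)=1/\|K\mu\|_{q-1},$$
with the mean taken under $\mu$. For a function that may vanish, $\|Y\|_t$ means $\lim_{\varepsilon\downarrow0}\|Y+\varepsilon\|_t$. Let $M_q(K)=\sup_\mu D_q(\mu)\in(0,\infty]$, and use the convention $0\cdot\infty=0$.

**Theorem C (general spaces).** Let $K$ be $a$-symmetric.

1. The inequalities (1) hold for $K$, and $T_qM_q(K)$ is nondecreasing in $q$.
2. If $M_\infty(K)<\infty$ and $q$ is as in Theorem B, then for every $\varepsilon>0$ some finitely supported $\mu$ has $L_q(\mu)\le(1+\varepsilon)R_q(a)$.
3. If $K$ is symmetric, then $M_q(K)$ is independent of $q\in[0,\infty]$. If this value is finite, a measure attaining it for one $q>0$ attains it for all $q$.

Section 7 states which constants remain undetermined.

## 2. Preliminaries

For a vector $x\ge0$, write $|x|=\sum_ix_i$, and let $x_B$ be its restriction to $B$, extended by zero. Multiplying $Z$ by $c>0$ divides all diversities by $c$, so we may rescale freely.

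We have $M_q\le M_0\le\sum_i1/Z_{ii}$, and $D_q(p)$ is continuous in $q\in[0,\infty]$. A $q$-maximizer exists for every $q>0$. Indeed, $D_q$ is continuous in $p$ for $0<q<\infty$ [8, Lemma 4.2], and $D_\infty(p)=1/\max_{p_i>0}(Zp)_i$ is upper semicontinuous.

Throughout, $A=S_2=(1+a)/2$. If $M_2\le1/A$, then
$$x^{\mathsf T}Zx\ge A|x|^2\qquad\text{for all }x\ge0. \tag{2}$$

Put $\ell_t(y)=(y^t-1)/t$, with $\ell_0=\log$. This function is increasing, and $\mathbb E\,\ell_t(Y)=\ell_t(\|Y\|_t)$. We use two standard representations, valid for $y>0$:
$$\ell_t(y)=c_t\int_0^\infty\Big(\frac1{1+\lambda}-\frac1{y+\lambda}\Big)\lambda^t\,d\lambda\qquad(-1<t<1), \tag{3}$$
$$y^t=t(t-1)\int_0^\infty(y-c)_+\,c^{t-2}\,dc\qquad(t>1). \tag{4}$$
Here $1/c_t=\int_0^\infty\lambda^t(1+\lambda)^{-2}d\lambda$. To check (3), differentiate in $y$.

The expectation of $U$ over its upper tail of probability $s$ is
$$\Psi(s)=\int_{1-s}^1(a+(1-a)t)\,dt=s-\tfrac12(1-a)s^2.$$
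Consequently
$$\mathbb E(U-c)_+=\max_{0\le s\le1}\big(\Psi(s)-cs\big). \tag{5}$$

The proofs adapt three familiar devices: randomly shifted geometric rounding (see, for example, [2]), the degeneracy ordering of a graph, and majorization [4], as in Landau's inequalities for tournament scores [5].

## 3. Orders below 2

We prove the first inequality in (1). We may assume $a<1$. A symmetric matrix is $a$-symmetric for every $a<1$, so that case follows by letting $a\uparrow1$ in the final inequality.

Rescale so that $M_2=1/A$; then (2) holds. Fix $\lambda>0$ and put
$$\tau=\frac{1+\lambda}{a+\lambda}.$$
Note that $\tau>1$ and $a\tau\le1$.

**Lemma 1.** For all integers $k_1,\dots,k_n$ and all $x\ge0$,
$$\sum_{i,j}(Z_{ij}+\lambda)\,\tau^{k_j-k_i}x_ix_j\ge(A+\lambda)|x|^2.$$

*Proof.* Put
$$d_{ij}=|k_i-k_j|,\qquad g(d)=\frac{\tau^{-d}+a\tau^d}{1+a},\qquad\rho=g(1).$$
We have $0<\rho\le1$, because $1+a-\tau^{-1}-a\tau=(\tau-1)(\tau^{-1}-a)\ge0$. Jensen's inequality gives $g(d)\ge\rho^d$ for integers $d\ge0$.

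If $d=k_j-k_i\ge0$, then
$$Z_{ij}\tau^d+Z_{ji}\tau^{-d}-(Z_{ij}+Z_{ji})g(d)=\frac{(Z_{ij}-aZ_{ji})(\tau^d-\tau^{-d})}{1+a}\ge0.$$
Summing over pairs gives
$$\sum_{i,j}Z_{ij}\tau^{k_j-k_i}x_ix_j\ge\sum_{i,j}Z_{ij}\rho^{d_{ij}}x_ix_j.$$

Now keep each edge $\{k,k+1\}$ of the integer line independently with probability $\rho$. Partition the indices $i$ according to the component containing $k_i$. Then $i$ and $j$ lie in the same part with probability $\rho^{d_{ij}}$. Apply (2) to $x_B$ for each part $B$, sum over the parts, and take expectations:
$$\sum_{i,j}Z_{ij}\rho^{d_{ij}}x_ix_j\ge A\sum_{i,j}\rho^{d_{ij}}x_ix_j.$$

The sum in the lemma is therefore at least $\sum_{i,j}h(d_{ij})x_ix_j$, where
$$h(d)=A\rho^d+\tfrac\lambda2(\tau^d+\tau^{-d}).$$
The function $h$ is convex, $h(0)=A+\lambda$, and
$$h(1)=\tfrac12\big((1+\lambda)\tau^{-1}+(a+\lambda)\tau\big)=A+\lambda.$$
Hence $h(d)\ge A+\lambda$ for every integer $d\ge0$. ∎

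**Lemma 2.** For every distribution $p$,
$$\mathbb E\frac1{Zp+\lambda}\le\mathbb E\frac1{U+\lambda}.$$

*Proof.* Put $v_i=(Zp)_i+\lambda$ and $G=\sum_ip_i/v_i$. Choose $\theta$ uniformly in $[0,1)$, and set
$$k_i=\lfloor\log_\tau v_i-\theta\rfloor,\qquad w_i=v_i\tau^{-k_i-\theta},\qquad x_i=p_i\tau^{-k_i-\theta}=\frac{p_i}{v_i}w_i.$$
Each $\log_\tau w_i$ is uniform on $[0,1)$, so
$$\mathbb E_\theta w_i=\frac{\tau-1}{\log\tau},\qquad\mathbb E_\theta w_i^2=\frac{\tau^2-1}{2\log\tau}.$$
Since $\sum_j(Z_{ij}+\lambda)p_j=v_i$, the sum in Lemma 1 equals $\sum_i(p_i/v_i)w_i^2$. Take expectations in that lemma and use $\mathbb E_\theta|x|^2\ge(\mathbb E_\theta|x|)^2$. This gives
$$G\,\frac{\tau^2-1}{2\log\tau}\ge(A+\lambda)\,G^2\Big(\frac{\tau-1}{\log\tau}\Big)^2.$$
As $(\tau+1)/(\tau-1)=2(A+\lambda)/(1-a)$, we obtain
$$G\le\frac{\log\tau}{1-a}=\mathbb E\frac1{U+\lambda}.\qquad∎$$

Let $0<q<2$ and $t=q-1$. Lemma 2 holds for every $\lambda>0$, so (3) gives $\mathbb E\,\ell_t(Zp)\ge\mathbb E\,\ell_t(U)$. Fubini's theorem applies because the integrand in (3) has the sign of $y-1$, and both $\ell_t(Zp)$ and $\ell_t(U)$ are integrable.

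Thus $S_qD_q(p)\le1=S_2M_2$. By continuity in $q$, this also holds at $q=0$ and $q=2$. Taking the supremum over $p$ proves the first inequality in (1).

## 4. The rest of Theorem A

### 4.1. The second inequality

Now allow any $a\in[0,1]$. Rescale so that $M_2=1/A$, and let $p$ be a 2-maximizer. It minimizes $p^{\mathsf T}Zp$ on the simplex. Hence $(Z+Z^{\mathsf T})p$ is constant on the support of $p$, with value $2A=1+a$.

For a set $B$ of indices, put $x=p_B$, $y=p-x$ and $s=|x|$. By $a$-symmetry, $y^{\mathsf T}Zx\ge a\,x^{\mathsf T}Zy$. Therefore
$$(1+a)s=x^{\mathsf T}Zp+p^{\mathsf T}Zx\ge(1+a)\,x^{\mathsf T}Zp+(1-a)\,x^{\mathsf T}Zx.$$
By (2), it follows that $x^{\mathsf T}Zp\le\Psi(s)$. Taking $B=\{i:(Zp)_i>c\}$ and using (5), we get
$$\mathbb E(Zp-c)_+\le\Psi(s)-cs\le\mathbb E(U-c)_+.$$
By (4), $\|Zp\|_{r-1}\le S_r$ for $2<r<\infty$, and by continuity also for $r=2,\infty$. Thus $S_rD_r(p)\ge1=S_2M_2$. This proves the second inequality in (1) and the assertion about 2-maximizers.

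### 4.2. The third inequality

Rescale so that $M_\infty=1$. By §4.1, $M_2\le1/A$, so (2) holds. Let $p$ be any distribution, and put $z=\max_iZ_{ii}$.

Split each index $i$ into $m$ copies of mass $p_i/m$, with similarity $Z_{ij}$ from any copy of $i$ to any copy of $j$. Any distribution on the copies gives the same law of $Zp$ as the distribution obtained by merging them. Splitting therefore preserves the law of $Zp$, all the $M_q$, the number $z$, and $a$-symmetry. So we may assume that $p_i\le1/m$ for all $i$.

Since $M_\infty=1$, every nonzero $x\ge0$ has an index $i$ in its support with $(Zx)_i\ge|x|$. Apply this to $p$, put the resulting index last, delete it, and repeat. This orders the support of $p$ as $1,\dots,N$ so that
$$\sum_{j\le i}Z_{ij}p_j\ge P_i:=\sum_{j\le i}p_j\qquad\text{for every }i.$$

Fix $0\le k\le N$, and put $s=1-P_k$ and
$$F=\sum_{k<i<j}p_iZ_{ij}p_j,\qquad F'=\sum_{k<j<i}p_iZ_{ij}p_j.$$
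We have $F\ge aF'$, and (2) gives $F+F'\ge As^2-z/m$. Hence $F\ge as^2/2-z/m$. Consequently
$$\sum_{i>k}p_i(Zp)_i\ge\sum_{i>k}p_iP_i+F\ge\int_{1-s}^1t\,dt+\frac{as^2}2-\frac zm=\Psi(s)-\frac zm.$$

So $\mathbb E(Zp-c)_+\ge\Psi(s)-cs-z/m$ for a set of values $s$ that is $1/m$-dense in $[0,1]$. Letting $m\to\infty$ and using (5) gives
$$\mathbb E(Zp-c)_+\ge\mathbb E(U-c)_+.$$
By (4) and continuity, $S_rD_r(p)\le1=M_\infty$ for all $r\ge2$. This completes part 1.

### 4.3. Arbitrary matrices

Here $U$ is uniform on $[0,1]$. Let $0<q<r<\infty$ and $t=q-1$. Rescale so that $M_q=1/T_q$. Then $\|Zp'\|_t\ge\|U\|_t$ for every distribution $p'$, with equality for a $q$-maximizer $p$. Thus $Y=\ell_t(Zp)$ and $V=\ell_t(U)$ are integrable and have equal means.

Let $B$ be a set with $s=|p_B|>0$, and put $p'=p_B/s$. Since $Zp\ge sZp'$ entrywise,
$$\mathbb E[Y;B]\ge s\,\ell_t(s\|U\|_t)=s\,\mathbb E\,\ell_t(sU)=\mathbb E[V;U\le s].$$
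Taking $B=\{Y<c\}$ gives $\mathbb E(c-Y)_+\le\mathbb E(c-V)_+$ for every real $c$. Since the means agree, also $\mathbb E(Y-c)_+\le\mathbb E(V-c)_+$.

The function $\phi=\ell_{r-1}\circ\ell_t^{-1}$ is smooth on the open interval $J=\ell_t((0,\infty))$, which contains 0. It is convex, because $\phi'(\ell_t(y))=y^{r-q}$ is increasing. Taylor's formula reads
$$\phi(y)=\phi(0)+\phi'(0)y+\int_{J\cap(0,\infty)}(y-c)_+\phi''(c)\,dc+\int_{J\cap(-\infty,0)}(c-y)_+\phi''(c)\,dc.$$
Hence $\mathbb E\phi(Y)\le\mathbb E\phi(V)$. This says that $\|Zp\|_{r-1}\le T_r$, that is, $T_rD_r(p)\ge1=T_qM_q$. Letting $r\to\infty$ completes part 2.

### 4.4. Sharpness

Define the $n\times n$ matrix $Z^{(n)}$ by $Z^{(n)}_{ij}=1$ for $j\le i$ and $Z^{(n)}_{ij}=a$ for $j>i$. It is $a$-symmetric, and
$$(Z^{(n)}p)_i=a+(1-a)(p_1+\dots+p_i).$$
For every $p$, this random variable stochastically dominates $U$, so $M_q(Z^{(n)})\le1/S_q$.

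For uniform $p$, it is uniform on the points $a+(1-a)i/n$. Convergence of Riemann sums of monotone functions gives $D_q(p)\to1/S_q$ for finite $q$, including the infinite limit when $a=q=0$. Also $D_\infty(p)=1$. This proves part 3. ∎

## 5. Proof of Theorem B

### 5.1. The lower bound

Put $\sigma=\sqrt{S_q}$. Form a $2n\times2n$ matrix $Z$ with two diagonal blocks. The first is $Z^{(n)}$. The second has diagonal entries 1 and all other entries $\sigma$. All entries between the two blocks equal 1. This matrix is $a$-symmetric, and as $n\to\infty$,
$$M_q\ge\sigma^{-2}-o(1),\qquad M_\infty\ge\sigma^{-1}-o(1).$$
These bounds come from the uniform distributions on the first and second blocks, respectively.

If $p$ gives positive mass to the first block, then the last index $i$ of that block with $p_i>0$ has $(Zp)_i=1$. Thus $D_\infty(p)\le1$ and $L_q(p)\ge M_\infty$.

Otherwise $Zp\ge\sigma$, so $D_q(p)\le1/\sigma$ and $L_q(p)\ge\sigma M_q$.

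In both cases $L_q(p)\ge\sigma^{-1}-o(1)$, uniformly in $p$. Hence $R_q(a)\ge S_q^{-1/2}$.

### 5.2. The cases of equality

Write $p^{(r)}$ for an $r$-maximizer, and put $Q=M_q/M_\infty$. Since $D_r(p^{(\infty)})\ge M_\infty$ for all $r$,
$$L_q(p^{(\infty)})\le Q.$$
We are done if $Q\le S_q^{-1/2}$, so assume $Q>S_q^{-1/2}$.

Suppose first that $a=0$. Theorem A(2) gives, for all $r\ge q$,
$$\frac{M_r}{D_r(p^{(q)})}\le\frac{M_\infty}{T_qM_q}. \tag{6}$$
The right side is $1/(S_qQ)<S_q^{-1/2}$, as required.

Suppose next that $S_q\ge S_2^2$. For $r\ge2$, Theorem A(1) gives
$$\frac{M_r}{D_r(p^{(2)})}\le\frac{M_\infty}{S_2M_2}\le\frac1{S_qQ}<S_q^{-1/2}.$$
For $q\le r\le2$, it gives
$$\frac{M_r}{D_r(p^{(2)})}\le\frac{M_q}{M_2}\le\frac{S_2}{S_q}\le S_q^{-1/2}.$$

It remains to check that $S_q\ge S_2^2$ in the other two cases of the theorem. If $q\ge1/2$, then
$$S_q\ge S_{1/2}=\Big(\frac{1+\sqrt a}2\Big)^2\ge S_2^2.$$

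If $a\ge1/41$, it suffices to show that $S_0\ge S_2^2$. This is trivial for $a=1$, and otherwise equivalent to
$$f(a):=\frac{4(1-a)}{(1+a)^2}+\log a\ge0.$$
The derivative $f'(a)$ has the sign of $(a-1)(a^2+8a-1)$. So on $(0,1]$, the function $f$ first increases and then decreases to $f(1)=0$. Finally,
$$f(1/41)=\frac{6560}{1764}-\log41>3.718-3.714>0.$$

### 5.3. Large asymmetry

**Lemma 3.** Let $Z$ be $a$-symmetric with $a>0$. If $0<q<1$, $\delta>0$ and $2\delta^q<1$, then
$$M_0\le T_qM_q\,(1-2\delta^q)^{-1/(1-q)}\log\frac1{a\delta^2}.$$

*Proof.* Fix $p$, discard the indices outside its support, and put $u=Zp$. Let $\tau=1/(a\delta^2)$ and $\gamma=D_0(p)/\log\tau$. For $\theta$ uniform in $[0,1)$, set
$$k_i=\lceil\log_\tau u_i-\theta\rceil,\qquad w_i=u_i\tau^{-k_i-\theta},\qquad x_i=p_i\tau^{-k_i-\theta}=\frac{p_i}{u_i}w_i.$$
Each $w_i$ has density $1/(w\log\tau)$ on $(1/\tau,1]$. Since $\delta>1/\tau$,
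$$\mathbb E_\theta|x|\le\gamma,\qquad\mathbb E_\theta\sum_{i:\,w_i\ge\delta}x_iw_i^{q-1}=\gamma\,\frac{1-\delta^q}q. \tag{7}$$

The definition of $x$ gives
$$\sum_{j:\,k_j\ge k_i}Z_{ij}x_j\le w_i,\qquad\sum_{j:\,k_j>k_i}Z_{ij}x_j\le\frac1\tau.$$
Put $y_i=\sum_{j:\,k_j<k_i}Z_{ij}x_j$. Then $(Zx)_i\le w_i+y_i$, and $a$-symmetry gives
$$\sum_ix_iy_i\le\frac1a\sum_jx_j\sum_{i:\,k_i>k_j}Z_{ji}x_i\le\delta^2|x|.$$

When $w_i\ge\delta$, convexity gives $(w_i+y_i)^{q-1}\ge w_i^{q-1}-\delta^{q-2}y_i$. Since $D_q(x/|x|)\le M_q$, we deduce that
$$M_q^{1-q}|x|^q\ge\sum_ix_i(Zx)_i^{q-1}\ge\sum_{i:\,w_i\ge\delta}x_iw_i^{q-1}-\delta^q|x|.$$
Take expectations, using (7) and the concavity of $s\mapsto s^q$:
$$M_q^{1-q}\gamma^q\ge\gamma\,\frac{1-2\delta^q}q.$$
Solve for $\gamma$ and take the supremum over $p$. ∎

Let $\Lambda=\log(1/a)\ge16$. Since $T_{1/2}=1/4$, we can choose $q\in(0,1/2]$ with $T_q=\Lambda^{-1/2}$. Then $q\ge T_q=\Lambda^{-1/2}$. Lemma 3 with $\delta=\Lambda^{-1/q}$ gives
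$$\frac{M_0}{M_q}\le\frac{\sqrt\Lambda+2\log\Lambda}{(1-2/\Lambda)^2}. \tag{8}$$

If $M_0\le\sqrt\Lambda\,M_\infty$, then $L_0(p^{(\infty)})\le\sqrt\Lambda$.

Otherwise, use $p^{(q)}$. For $r\le q$, monotonicity gives $M_r/D_r(p^{(q)})\le M_0/M_q$. For $r\ge q$, inequality (6), which holds for every matrix, bounds this ratio by $\sqrt\Lambda\,M_\infty/M_q<M_0/M_q$.

Thus $R_0(a)$ is at most the right side of (8). By §5.1 it is at least $\sqrt\Lambda$. This proves the asymptotic formula. ∎

## 6. Proof of Theorem C

For a nonempty finite set $F\subseteq X$, let $K_F$ be the restricted matrix. We first show that
$$M_q(K)=\sup_FM_q(K_F)\qquad(0\le q\le\infty). \tag{9}$$

The inequality $\ge$ is immediate. For the converse, rescale so that $K\le1$, and fix $\mu$ and $\varepsilon>0$. Let $\mu_N$ be the empirical measure of independent samples $x_1,\dots,x_N$ from $\mu$, where $N\ge\max(2,2/\varepsilon)$.

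Conditional on $x_i$, the variables $K(x_i,x_j)$ for $j\ne i$ are independent, lie in $[0,1]$, and have mean $K\mu(x_i)$. By Hoeffding's inequality, their average exceeds this mean by more than $\varepsilon/2$ with probability at most $e^{-(N-1)\varepsilon^2/2}$. The diagonal term contributes at most $1/N$ to $K\mu_N(x_i)$. A union bound shows that, with probability tending to 1,
$$K\mu_N(x_i)\le K\mu(x_i)+\varepsilon\qquad\text{for all }i\le N.$$

The function $K\mu+\varepsilon$ is bounded above and away from zero. For finite $q$, the law of large numbers shows that its power mean of order $q-1$ under $\mu_N$ converges to its power mean under $\mu$. For $q=\infty$, the former is almost surely at most the latter. Hence
$$\sup_FM_q(K_F)\ge1/\|K\mu+\varepsilon\|_{q-1}.$$
Letting $\varepsilon\downarrow0$ proves (9).

**Part 1** follows from (9) and Theorem A.

**Part 2.** The function $r\mapsto M_r(K)$ is positive and finite on $[q,\infty]$ by part 1. It is continuous at each $r>0$, because $M_r$ is nonincreasing, $T_rM_r$ is nondecreasing, and $T_r$ is positive and continuous there. If $q=0$, it is also continuous at 0, since by (9) it is a supremum of continuous nonincreasing functions. The same holds for each $M_r(K_F)$.

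By Dini's theorem, the increasing net $M_r(K_F)$ converges to $M_r(K)$ uniformly on $[q,\infty]$. Apply the definition of $R_q(a)$ to $K_F$ for a sufficiently large $F$.

**Part 3.** For $a=1$, part 1 and monotonicity show that all the $M_q(K)$ have a common value $M$. Suppose $D_q(\mu)=M<\infty$ for some $q>0$. Then $D_0(\mu)=D_q(\mu)$. Strict monotonicity of power means forces $K\mu=1/M$ almost everywhere, so $D_r(\mu)=M$ for every $r$. ∎

To recover the theorem of Leinster and Roff, let $X$ be compact Hausdorff and let $K$ be continuous and symmetric. By Stone–Weierstrass, $K$ is a uniform limit of finite sums of products $f(x)g(y)$ of continuous functions. So $K$ is product-measurable, and $\iint K\,d\mu\,d\mu$ is weak* continuous on the compact set of Radon probability measures. This energy is positive, because $K$ is continuous and positive on the diagonal. A minimizer attains $M_2(K)$ by (9), and so maximizes every order by part 3.

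## 7. What remains undetermined

For $q<r$, Theorem A shows that the supremum of $M_q/M_r$ over $a$-symmetric matrices is exactly $S_r/S_q$ whenever $q\le2\le r$, or $r=\infty$, or $a\in\{0,1\}$. The formula does not extend to all pairs of orders.

**Proposition 4.** For every $0<a<1$, some $a$-symmetric matrix satisfies $S_rM_r<S_0M_0$ for all sufficiently small $r>0$.

*Proof.* Let $W$ be the symmetric tridiagonal $n\times n$ matrix with $W_{i,i+1}=1/5$ and all row sums 1. It is strictly diagonally dominant, hence positive definite. Put $b=a^{-1/2}$ and $Z_{ij}=b^{i-j}W_{ij}$. Then $Z$ is $a$-symmetric. The distribution $p^*$ with $p_i^*\propto b^i$ satisfies $Zp^*=p^*$, so $D_0(p^*)=n$.

For any $p$, put $z_i=b^{-i}p_i$ and $h=Wz$. Let $\nu_i=z_i/h_i$ on the support of $p$, and $\nu_i=0$ elsewhere. With sums over the support,
$$D_0(p)=|\nu|=\sum_{i,j}W_{ij}\nu_i\nu_j\frac{h_j}{h_i}.$$
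Therefore
$$n-D_0(p)=(\nu-\mathbf 1)^{\mathsf T}W(\nu-\mathbf 1)+\frac12\sum_{i,j}W_{ij}\nu_i\nu_j\Big(\frac{h_i}{h_j}+\frac{h_j}{h_i}-2\Big).$$
Both terms are nonnegative, so $M_0=n$. Moreover, $D_0(p)\to n$ forces $\nu\to\mathbf 1$ and $h_{i+1}/h_i\to1$, and hence $p\to p^*$.

Since $D_0(p^{(r)})\ge M_r\ge D_r(p^*)\to n$, it follows that $p^{(r)}\to p^*$ as $r\downarrow0$. The function $\log D_r(p)$ is smooth near $(0,p^*)$, and its derivative in $r$ there is
$$\beta_n=\log n+\frac1n\sum_i\log p_i^*\le\log n-\frac{n-1}2\log b.$$
Thus $\log M_r\le\log M_0+r(\beta_n+o(1))$ as $r\downarrow0$.

Now $\beta_n\to-\infty$, while $\log S_r(a)$ has a finite derivative at $r=0$ that does not depend on $n$. Any sufficiently large $n$ gives the result. ∎

For $0<a<1$, I have not determined the best constant when $q<r<2$ or when $2<q<r<\infty$. Nor have I determined the exact value of $R_q(a)$ throughout the range $q<1/2$, $0<a<1/41$.
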